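# A short proof of Kostant's theorem for infinitesimal Cherednik algebras of $\mathfrak{gl}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tikaradze proved that an infinitesimal Cherednik algebra of $\mathfrak{gl}_n$ is free over its center, and that its "nilpotent cone" is an irreducible normal complete intersection with symplectic smooth locus. We give an elementary proof of about a page. Evaluation on tridiagonal matrices shows that the symbols of the central generators, together with two determinants, are part of a homogeneous system of parameters. The rest is essentially linear algebra.

## 1. The theorem

Fix $n,m\ge1$ and $b=b_0+b_1\tau+\dots+b_m\tau^m\in\mathbb C[\tau]$ with $b_m=1$. Let $e_{ij}$ be the standard basis of $\mathfrak{gl}_n$, and regard $E=(e_{ij})$ as a matrix of indeterminates, so that $\operatorname{Sym}\mathfrak{gl}_n=\mathbb C[E]$. Define polynomials $Q_i$ and matrices $R_k$ by
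$$
\chi(z)=\det(z-E)=\sum_{i=0}^n(-1)^iQ_iz^{n-i},\qquad
\frac{(1-\tau E)^{-1}}{\det(1-\tau E)}=\sum_{k\ge0}R_k\tau^k .
$$
Let $\operatorname{sym}:\mathbb C[E]\to U(\mathfrak{gl}_n)$ be symmetrization. The *infinitesimal Cherednik algebra* $H_b$ of Etingof, Gan and Ginzburg [EGG] is generated by $U(\mathfrak{gl}_n)$ and $x_1,\dots,x_n,y_1,\dots,y_n$, subject to
$$
[e_{ij},y_k]=\delta_{jk}y_i,\qquad [e_{ij},x_k]=-\delta_{ik}x_j,\qquad [x_i,x_j]=[y_i,y_j]=0,
$$
$$
[y_i,x_j]=\sum_{k=0}^m b_k\operatorname{sym}\big((R_k)_{ij}\big).
$$
Write $x$ for the row $(x_i)$ and $y$ for the column $(y_i)$. Filter $H_b$ by $\deg e_{ij}=\deg y_i=1$ and $\deg x_i=m$. By the PBW property [EGG, Theorem 4.2],
$$
A:=\operatorname{gr}H_b=\mathbb C[E,x,y]
$$
is a polynomial ring in $n^2+2n$ variables. Its Poisson bracket satisfies $\{y_i,x_j\}=(R_m)_{ij}$. The other brackets of generators are given by the same formulas as their commutators.

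The theorem is stated in terms of the generators of the center found in [T1]. We have $Z(H_b)=\mathbb C[t_1,\dots,t_n]$, where
$$
t_i=\sum_j[\operatorname{sym}Q_i,\,y_j]\,x_j-c_i,\qquad c_i\in Z(U(\mathfrak{gl}_n)).
$$
Put $F_i=(-1)^{i-1}\operatorname{gr}t_i$, and let $r(z)=\sum_{i=1}^n r_iz^{n-i}$ be the remainder of $z^{n+m}$ on division by $\chi(z)$. The formula of [T1] for the symbols can be written as
$$
\sum_{i=1}^nF_iz^{n-i}=x\operatorname{adj}(z-E)\,y+r(z), \tag{1}
$$
where $\operatorname{adj}$ is the adjugate matrix. In particular, $F_i$ is homogeneous of degree $m+i$.

These facts are the setting of the theorem in [T2]. For completeness, the Appendix derives both (1) and the equality $Z(H_b)=\mathbb C[t_1,\dots,t_n]$ from the centrality of the $t_i$ alone.

Define the Poisson algebra $B=B_m=A/(F_1,\dots,F_n)$.

**Theorem** (Tikaradze [T2, Theorem 2.1]). *The algebra $H_b$ is a free module over its center. The ring $B_m$ is a normal complete intersection domain, and the smooth locus of $\operatorname{Spec}B_m$ is symplectic.*

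For $m=1$ we have $H_b\cong U(\mathfrak{sl}_{n+1})$ and $\operatorname{Spec}B_1$ is the nilpotent cone, so this case is due to Kostant [K].

## 2. Earlier proofs, and what is new

I know of two earlier proofs.

1. **Tikaradze [T2]**, partly following Bernstein and Lunts [BL], obtains freeness from Kostant's theorem for $\mathfrak{gl}_n$, a finiteness theorem of [T1], and the Quillen–Suslin theorem. For normality, he degenerates $\operatorname{Spec}B_m$ along a second filtration, counts dimensions over the regular and non-regular nilpotent matrices, and applies a form of Serre's criterion. For the symplectic statement, he uses two algebraic group actions and Raïs's theorem [R] on the coadjoint action of the affine group.

2. **Losev and Tsymbaliuk [LT, Theorem 2.2 and Proposition 4.5]** identify a universal version of $H_b$ with a finite $W$-algebra of $\mathfrak{sl}_{n+m}$. The result then follows from the theory of $W$-algebras and Slodowy slices (see [P]).

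The new step here is Lemma 1. One evaluation on tridiagonal matrices shows that $A$ is free over $\mathbb C[F_1,\dots,F_n,f,g]$, for two explicit determinants $f$ and $g$. This single statement replaces the freeness argument, the degeneration, the dimension count and the normality criterion of [T2].

The proof uses no group actions, nilpotent orbits or $W$-algebras. It does not assume Kostant's theorem, and so reproves it for $\mathfrak{sl}_{n+1}$. Apart from Krull's principal ideal theorem, it quotes one textbook fact. This is the Cohen–Macaulay property of polynomial rings, which [T2] also uses.

**Fact** (see [S, Proposition 3.1]). *Let $P$ be a polynomial ring in $N$ variables of positive degrees over an algebraically closed field $k$. Let $p_1,\dots,p_N\in P$ be homogeneous of positive degree, with the origin as their only common zero. Then the $p_i$ are algebraically independent, and $P$ is a free $k[p_1,\dots,p_N]$-module with a homogeneous basis.*

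Some ingredients are borrowed. The open sets $f\ne0$ and $g\ne0$ are those used in [T2]. Lemma 2(a) is known from [R], and Lemma 2(b) is observed in [T2]; both are proved directly below. The general idea of testing freeness or codimension on a well-chosen subspace is familiar from [BL] and [PPY].

## 3. The proof

Define homogeneous elements of $A$ by
$$
f=\det(y,\,Ey,\,\dots,\,E^{n-1}y),\qquad g=\det(x;\,xE;\,\dots;\,xE^{n-1}),
$$
where the first matrix is listed by columns and the second by rows.

**Lemma 1.** *The elements $F_1,\dots,F_n,f,g$ are algebraically independent, and $A$ is a free $\mathbb C[F_1,\dots,F_n,f,g]$-module with a homogeneous basis.*

*Proof.* Adjoin to these $n+2$ elements the following $n^2+n-2$ homogeneous polynomials:
$$
e_{ij}\ \ (|i-j|>1),\qquad x_i,\ y_i\ \ (i>1),\qquad e_{i+1,i}-y_1,\ \ e_{i,i+1}^{\,m}-x_1\ \ (i<n).
$$
There are now $n^2+2n$ polynomials. By the Fact, it suffices to show that their only common zero is the origin.

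At a common zero, $E$ is tridiagonal and only the first entries of $x$ and $y$ can be nonzero. The matrices defining $f$ and $g$ are therefore triangular, and
$$
0=f=y_1^{\,n}\prod_{i<n}e_{i+1,i}^{\,n-i},\qquad 0=g=x_1^{\,n}\prod_{i<n}e_{i,i+1}^{\,n-i}.
$$
Since $e_{i+1,i}=y_1$ and $e_{i,i+1}^{\,m}=x_1$, every factor in both products vanishes. So $x=0$, $y=0$, and $E$ is diagonal. Now (1) gives $r(z)=0$, which means that $\det(z-E)$ divides $z^{n+m}$. Hence $E=0$. ∎

**Lemma 2.**

(a) *The Poisson bracket of $\mathbb C[E,y]$ is nondegenerate at every point where $f\ne0$.*

(b) *$A_f$ is a polynomial ring in $F_1,\dots,F_n$ over $\mathbb C[E,y]_f$. Hence $B_f\cong\mathbb C[E,y]_f$ as Poisson algebras.*

*The same statements hold with $(x,g)$ in place of $(y,f)$.*

*Proof.* (a) Every cotangent vector is the differential of a linear function $\ell=\operatorname{tr}(ZE)+\xi y$, with $Z$ a constant matrix and $\xi$ a constant row. The defining relations give, entry by entry,
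$$
\{\ell,y\}=Zy,\qquad \{\ell,E\}=ZE-EZ-y\xi .
$$
Suppose that both vanish at a point where $f\neq0$, so that the vectors $E^ky$ span $\mathbb C^n$. For all $k\ge 0$,
$$
\xi E^ky=\operatorname{tr}(E^ky\xi)=\operatorname{tr}\big(E^k(ZE-EZ)\big)=0,
$$
so $\xi=0$. Then $Z$ commutes with $E$, so $ZE^ky=E^kZy=0$ for all $k$. Hence $Z=0$.

(b) Since $\operatorname{adj}(z-E)=\chi(z)\sum_{k\ge0}E^kz^{-k-1}$, formula (1) says that
$$
F_i=x\,\big(E^{i-1}y-Q_1E^{i-2}y+\dots+(-1)^{i-1}Q_{i-1}y\big)+r_i .
$$
Thus $(x_i)\mapsto(F_i)$ is an affine-linear change of variables over $\mathbb C[E,y]$. By column operations its determinant is $f$, which proves (b).

Finally, the substitution $e_{ij}\mapsto e_{ji}$, $x_i\leftrightarrow y_i$ fixes each $F_i$, exchanges $f$ and $g$, and changes the sign of the bracket. This gives the last assertion. ∎

**Proof of the Theorem.**

*Freeness.* By Lemma 1, $A$ has a homogeneous basis over $\mathbb C[F_1,\dots,F_n]$. Lift it to elements $u_\beta\in H_b$. The symbols of the products $t_1^{k_1}\cdots t_n^{k_n}u_\beta$ form a vector space basis of $A$, so these products form a basis of $H_b$. Thus the $u_\beta$ are a basis of $H_b$ over its center.

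*Complete intersection.* By Lemma 1, $F_1,\dots,F_n,f,g$ is a regular sequence in $A$. In particular, $B$ is a complete intersection.

*Normal domain.* By Lemma 1, $B$ is a nonzero free module over the polynomial ring $S=\mathbb C[f,g]$. We have $S=S_f\cap S_g$ inside $S_{fg}$. Applying this to each coordinate in an $S$-basis of $B$ gives
$$
B=B_f\cap B_g\quad\text{inside }B_{fg}.
$$
By Lemma 2(b), $B_f$ and $B_g$ are localizations of polynomial rings. So they are normal domains, both with the same fraction field as $B_{fg}$. Their intersection $B$ is therefore a normal domain.

*Symplectic smooth locus.* On the smooth locus of $\operatorname{Spec}B$, the set $D$ where the bracket degenerates is locally the zero set of one function, the determinant of the Poisson tensor. By Krull's theorem, $D$ is empty or has codimension at most one. By Lemma 2, $D$ lies in $\{f=g=0\}$. This set has codimension two, because $f,g$ is a regular sequence in $B$. Hence $D$ is empty. ∎

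**Remark (all fibres and all characteristics).** The bracket of $A$ and the polynomials (1) have integer coefficients. So over any algebraically closed field $k$ they define a Poisson algebra $k[E,x,y]$ with Poisson central elements $F_i$. Both lemmas hold over $k$ with the same proofs. For any $a\in k^n$, the last three steps above then apply unchanged to
$$
k[E,x,y]/(F_1-a_1,\dots,F_n-a_n).
$$
This ring is therefore a normal complete intersection domain with symplectic smooth locus, in every characteristic. In [T2, §3], the case $a=0$ is obtained for sufficiently large characteristic by reduction from $\mathbb C$.

## Appendix. The symbols and the center

This appendix only rechecks the facts from [T1] recalled in Section 1, and fixes the signs in (1). We assume just that the elements $t_i$ are central, for some $c_i\in Z(U(\mathfrak{gl}_n))$. Lemma 2(a) did not use (1), and it implies:

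$(*)$ *Every Poisson central element of $\mathbb C[E,y]_f$ is constant.*

**Formula (1).** As in [T1], we compute on diagonal matrices.

Since $\partial\chi/\partial e_{ij}=-\operatorname{adj}(z-E)_{ji}$, we have
$$
\sum_j\{\chi(z),y_j\}\,x_j=-x\operatorname{adj}(z-E)\,y .
$$
This gives the symbol of $t_i+c_i$, which has degree $m+i$. If $c_i$ had larger degree, then $\operatorname{gr}t_i$ would be a nonconstant Poisson central element lying in $\mathbb C[E]$, contrary to $(*)$. Hence
$$
F(z):=\sum_iF_iz^{n-i}=x\operatorname{adj}(z-E)\,y+\gamma(z),
$$
where the coefficients of $\gamma$ are conjugation-invariant polynomials in $E$ vanishing at $E=0$. The coefficients of $r$ have the same two properties. Diagonalizable matrices are dense, so it suffices to show that $\partial_k\gamma=\partial_kr$ on the matrices $E=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, where $\partial_k=\partial/\partial\lambda_k$.

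Write $\det(1-\tau E)^{-1}=\sum_jh_j\tau^j$ and $\chi_k=\chi(z)/(z-\lambda_k)$. Evaluate the identity $\{y_k,F(z)\}=0$ with $E$ diagonal, $x=0$, and $y$ the $k$-th unit vector. The result is
$$
\partial_k\gamma=\chi_k\,(R_m)_{kk}=\chi_k\,\partial_kh_{m+1}.
$$
Now write $z^{n+m}=q\chi+r$. The expansion $z^{n+m}/\chi=\sum_{j\ge0}h_jz^{m-j}$ shows that $q=\sum_{j\le m}h_jz^{m-j}$ and $r_1=h_{m+1}$. The polynomial $\partial_kr=-\partial_k(q\chi)$ has degree at most $n-1$ in $z$. It is divisible by $\chi_k$, which is monic of degree $n-1$. Therefore
$$
\partial_kr=\chi_k\,\partial_kr_1=\chi_k\,\partial_kh_{m+1}=\partial_k\gamma ,
$$
which proves (1).

In [T1] and [T2], the symbols of the $c_i$ are read off from the coefficient of $\tau^m$ in $\chi(z)/\big((z\tau-1)\det(1-\tau E)\big)$. That coefficient is $-q\chi=r-z^{n+m}$, so the two descriptions agree up to the signs $(-1)^i$.

**The center.** Let $u\in Z(H_b)$ be nonzero. By Lemma 2(b), $\operatorname{gr}u$ is uniquely a polynomial in $F_1,\dots,F_n$ with coefficients in $\mathbb C[E,y]_f$. Since $\operatorname{gr}u$ and the $F_i$ are Poisson central, these coefficients are Poisson central in $\mathbb C[E,y]_f$. By $(*)$ they are constants. Subtracting the corresponding polynomial in the $t_i$ lowers the degree of $u$. By induction, $Z(H_b)=\mathbb C[t_1,\dots,t_n]$. ∎
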